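# Craig Interpolant Existence Is Tower-Complete for RIQ and Undecidable for OWL DL and C²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Expressive description logics lack the Craig interpolation property, so one must decide case by case whether an interpolant or an explicit definition exists. We prove that both problems are decidable for RIQ, answering a question of Lyon and Karge. They are Tower-complete, with hardness already for the ExpTime logic SHI, and smallest interpolants can have non-elementary size. With nominals, interpolant existence becomes undecidable. This holds for every logic between ALCOIF and SROIQ, including the logics of OWL DL and OWL 2 DL, and for the two-variable logic with counting C². The cases of ALCOIQ and C² answer questions of Wolter and Zakharyaschev.

## 1. Introduction

Let $O$ be an ontology, $C,D$ concepts and $\Sigma$ a finite signature. A *$\Sigma$-interpolant* is a concept $I$ over $\Sigma$ with $O\models C\sqsubseteq I$ and $O\models I\sqsubseteq D$. *Interpolant existence* asks whether there is one in the logic under consideration. It has two main special cases.

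- *Craig interpolant existence*: $O=O_1\cup O_2$ and $\Sigma=\mathrm{sig}(O_1,C)\cap\mathrm{sig}(O_2,D)$.
- *Definition existence*: $C=D$, so that $I$ is an explicit definition of $C$.

### Previous results

Lyon and Karge [11] compute interpolants in RIQ when all role names may be used. Once role names or nominals are restricted, interpolants need not exist, already in ALCH and ALCO [2, 3]. Lyon and Karge leave open the problem of deciding the existence of Craig interpolants in RIQ and computing them. The closest known results are the following.

- Interpolant and definition existence are 2ExpTime-complete for logics ranging from ALCH and ALCO to ALCHOI (Artale et al. [2]). These logics have no transitive roles, role chains or counting.
- Interpolants, when they exist, can be constructed in elementary time in ALCH and in graded hybrid logics without inverses (Jung, Kołodziejski and Wolter [6, 7]).
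- Interpolants over the shared roles always exist in grammar logics in which no axiom relates distinct roles (Lyon [10]).
- If the interpolant must be *counting-free*, existence is 2ExpTime-complete for ALCIQ with the universal role, and undecidable for ALCOIQ and C² (Kuijer et al. [9]). This does not settle the ordinary problem, in which the interpolant may count.
- Interpolant existence is decidable for the two-variable fragment FO² (Jung and Wolter [8]) and undecidable for FO² with two equivalence relations (Wolter and Zakharyaschev [17]). The latter paper asks about ALCOIQ and C².

### New results

**Theorem A.** *For each of SHI, SHIF, SHIQ and RIQ, interpolant existence, Craig interpolant existence and definition existence are decidable and Tower-complete. Interpolants and definitions can be computed when they exist, but no elementary function bounds their minimum size.*

Tower is the class of problems decidable in time bounded by a tower of exponentials of elementary height. Completeness is under elementary reductions, and Tower-hard problems are not elementary [13].

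**Theorem B.** *Craig interpolant existence is RE-complete for every description logic between ALCOIF and SROIQ, even with empty ontologies. It is RE-complete for C²-formulas with one free variable. Definition existence is RE-complete for every description logic between SHOIF and SROIQ.*

Theorem B covers SHOIN and SROIQ, the logics of OWL DL and OWL 2 DL. Sections 3 and 4 prove Theorem A, and Section 5 proves Theorem B.

## 2. Preliminaries

A *role* is a role name $r$ or its inverse $r^-$. ALCI-concepts are built from concept names and $\top$ using $\neg$, $\sqcap$ and $\exists R.F$, with the usual abbreviations and semantics. The letters Q, F and O add the concepts ${\ge}n\,R.F$, the concepts ${\le}1\,R.\top$, and nominals $\{a\}$, respectively. An ontology is a finite set of concept inclusions $F\sqsubseteq G$ and, where allowed, role inclusions $R_1\cdots R_m\sqsubseteq s$. Juxtaposition denotes composition.

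A set of role inclusions is *regular* if there is a strict order $\prec$ on role names such that every inclusion has one of the forms
$$ss\sqsubseteq s,\qquad s^-\sqsubseteq s,\qquad w\sqsubseteq s,\qquad ws\sqsubseteq s,\qquad sw\sqsubseteq s,$$
where $w$ is a nonempty word of roles whose names are all $\prec s$. The *non-simple* roles form the least inverse-closed set that contains $s$ whenever $R_1\cdots R_m\sqsubseteq s$ is an axiom with $m\ge2$ or with $R_1$ non-simple.

RIQ is ALCIQ with regular role inclusions and number restrictions on simple roles only [5]. SHI, SHIF and SHIQ allow only transitivity axioms and inclusions between single roles. Their role inclusions become regular once roles that include each other are identified, taking a representative in $\Sigma$ when possible. So we treat them as fragments of RIQ.

For SROIQ see [4]. We use only that it is a first-order fragment, that its concepts translate into C², and that it permits number restrictions and Self only on simple roles, which exclude the universal role.

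Throughout, $\Sigma$ contains no nominals. A *$\Sigma$-role* is a role whose name is in $\Sigma$. To treat several interpolant languages at once, we designate some role names in $\Sigma$, and their inverses, as *counted*. A *$\Sigma$-concept* is an ALCIQ-concept over $\Sigma$ whose number restrictions use only counted roles. For RIQ and SHIQ, the counted roles are the simple $\Sigma$-roles. For SHI, no role is counted. SHIF reduces to the case without counted roles by adding to $\Sigma$ a fresh name, defined as ${\le}1\,R.\top$, for each simple $\Sigma$-role $R$.

All infinite cardinalities are identified with $\infty$. A *congruence* on an interpretation is an equivalence relation $\sim$ such that, whenever $x\sim y$:

1. $x$ and $y$ satisfy the same concept names in $\Sigma$;
2. for each $\Sigma$-role $R$ and class $c$, $x$ has an $R$-successor in $c$ iff $y$ does;
3. if $R$ is counted, they have the same number of $R$-successors in $c$.

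By induction, every $\Sigma$-concept is a union of classes. The following criterion is standard; compare [2, 8].

**Lemma 1.** *Suppose no $\Sigma$-concept $I$ satisfies $O_1\models C\sqsubseteq I$ and $O_2\models I\sqsubseteq D$. Then there are models $\mathcal I\models O_1$ and $\mathcal J\models O_2$, a congruence on the disjoint union of their $\Sigma$-reducts, and elements $x\in C^{\mathcal I}$ and $y\in(\neg D)^{\mathcal J}$ with $x\sim y$.*

*Proof.* By compactness, some $y\notin D$ in a model of $O_2$ satisfies every $\Sigma$-concept that subsumes $C$ under $O_1$. Each $\Sigma$-concept true at $y$ is consistent with $C$ under $O_1$, since otherwise its negation would hold at $y$. By compactness again, some $x\in C$ in a model of $O_1$ satisfies the same $\Sigma$-concepts as $y$.

Take both models $\omega$-saturated, and let $\sim$ be agreement on all $\Sigma$-concepts. By saturation, an element has at least $n$ $R$-successors in a class iff it satisfies ${\ge}n\,R.F$ for every $\Sigma$-concept $F$ true on that class. Hence $\sim$ is a congruence. ∎

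Models of nominal-free ontologies are closed under disjoint union. Thus, without nominals:

> **(∗)** There is no $\Sigma$-interpolant for $C\sqsubseteq D$ under $O$ iff some model of $O$ has a congruence with a class meeting both $C$ and $\neg D$.

## 3. Decidability for RIQ

Extend RIQ by a concept constructor $\Diamond$. In an interpretation with a congruence, $\Diamond F$ is the union of the classes that meet $F$.

An *instance* consists of an ontology $O$ in this extended language, a signature $\Sigma$ whose counted roles are simple, and a concept name $A_0$. A *solution* is an interpretation with a congruence that satisfies $O$ and has $A_0\ne\emptyset$. By (∗), it suffices to decide solvability: add $A_0\sqsubseteq C\sqcap\Diamond\neg D$ for a fresh $A_0$.

### 3.1 Eliminating a non-simple role

**Lemma 2.** *An instance with a non-simple role name can be transformed in exponential time into an instance with one fewer, which is solvable iff the original is.*

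*Proof.* Let $s$ be $\prec$-maximal among the non-simple role names, and let $\mathcal R$ be the set of role inclusions with right-hand side $s$. No other role inclusion mentions $s$, because its right-hand side would be non-simple and above $s$.

Call $s$ *symmetric* if $s^-\sqsubseteq s$ is in $\mathcal R$. In that case, close $\mathcal R$ under mirror images: for $w\sqsubseteq s$, $ws\sqsubseteq s$ and $sw\sqsubseteq s$, add the respective consequences $w^-\sqsubseteq s$, $sw^-\sqsubseteq s$ and $w^-s\sqsubseteq s$. Here $w^-$ is the inverse word.

**Normalization.** Working from the inside out, replace each subconcept $\exists S.F$ with $S\in\{s,s^-\}$ by a fresh name $X\notin\Sigma$. Add $X\sqsubseteq\exists S.F$ and its converse. The converse can be written as $\neg X\sqsubseteq\forall s.\neg F$ if $S=s$, and as $F\sqsubseteq\forall s.X$ if $S=s^-$.

Now, outside $\mathcal R$, the role $s$ occurs only in *existential axioms* $X\sqsubseteq\exists S.F$ and *universal axioms* $F\sqsubseteq\forall s.G$, where $F,G$ do not mention $s$. Let $\mathcal U$ be the set of universal axioms.

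**Guards.** The next device is a variant of the known elimination of role inclusions for satisfiability [14]. For an axiom $\alpha=(F\sqsubseteq\forall s.G)$, take fresh names $P=P_\alpha$ and $Q=Q_\alpha$. Let $\mathcal G(\alpha)$ consist of
$$F\sqsubseteq P,\qquad P\sqsubseteq\forall s.Q,\qquad Q\sqsubseteq G,$$
and the following axioms, where $\forall w$ denotes nested universal restrictions.

| Member of $\mathcal R$ | Axiom in $\mathcal G(\alpha)$ |
|---|---|
| $w\sqsubseteq s$ | $P\sqsubseteq\forall w.Q$ |
| $ws\sqsubseteq s$ | $P\sqsubseteq\forall w.P$ |
| $sw\sqsubseteq s$ | $Q\sqsubseteq\forall w.Q$ |
| $ss\sqsubseteq s$ | $Q\sqsubseteq P$ |
| $s^-\sqsubseteq s$ | $P\sqsubseteq\forall s^-.Q$ |

Put $H_\alpha=\{(x,y): x\in P\Rightarrow y\in Q\}$. Let $K_\alpha=H_\alpha\cap H_\alpha^{-1}$ if $s$ is symmetric, and $K_\alpha=H_\alpha$ otherwise. We use two facts.

**(F1)** If $\mathcal R$ and $\alpha$ hold, then setting $Q:=\exists s^-.F$ and $P:=\forall s.Q$ satisfies $\mathcal G(\alpha)$. Each axiom in the table follows directly from the role inclusion beside it.

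**(F2)** If $\mathcal G(\alpha)$ holds, then $s\subseteq K_\alpha$, and $\mathcal R$ and $\alpha$ hold when $s$ is reinterpreted as $K_\alpha$. Indeed, the first four rows give, respectively, $w\subseteq H_\alpha$, $wH_\alpha\subseteq H_\alpha$, $H_\alpha w\subseteq H_\alpha$ and $H_\alpha H_\alpha\subseteq H_\alpha$. In the symmetric case, closure under mirror images gives the same inclusions for $H_\alpha^{-1}$.

Note also that any intersection of relations satisfying $\mathcal R$ in place of $s$ again satisfies $\mathcal R$.

**A second round of guards.** Let $K=\bigcap_{\alpha\in\mathcal U}K_\alpha$. A *colour* is a conjunction that fixes the truth values of all $P_\alpha,Q_\alpha$ with $\alpha\in\mathcal U$. Whether $(x,y)\in K$ depends only on the colours $\chi,\chi'$ of $x,y$. Write $\chi\to\chi'$ when it does hold.

If $s\notin\Sigma$, let $\mathcal U'=\emptyset$. If $s\in\Sigma$, let $\mathcal U'$ contain, for each colour $\chi$, the axioms
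$$\Diamond\chi\ \sqsubseteq\ \forall s.\Diamond\bigsqcup_{\chi\to\chi'}\chi',
\qquad\qquad
\neg\Diamond\bigsqcup_{\chi'\to\chi}\chi'\ \sqsubseteq\ \forall s.\neg\Diamond\chi. \tag{1}$$

The new ontology $O'$ is the normalized ontology without $\mathcal R$, together with $\mathcal G(\alpha)$ for all $\alpha\in\mathcal U\cup\mathcal U'$. The new signature is
$$\Sigma'=(\Sigma\setminus\{s\})\cup\{P_\beta,Q_\beta:\beta\in\mathcal U'\},$$
with the same counted roles. The role $s$ is now simple, and the status of every other role is unchanged.

**From an old solution to a new one.** Interpret the guards for $\mathcal U$ by (F1). Then $s\subseteq K$ by (F2).

Suppose $s\in\Sigma$ and $(x,y)\in s$. Any $x'\sim x$ has an $s$-successor $y'\sim y$, and $(x',y')\in K$. This proves the first axiom in (1). The second follows in the same way using $s^-$. So we may interpret the guards for $\mathcal U'$ by (F1) too.

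The left-hand sides in (1) are unions of classes, and $\exists s^-$ and $\forall s$ preserve this property. Hence each $P_\beta$ and $Q_\beta$ is a union of classes, and $\sim$ is a congruence for $\Sigma'$.

**From a new solution to an old one.** Let $K'=\bigcap_{\beta\in\mathcal U'}K_\beta$, an empty intersection being the full relation. Reinterpret $s$ as $K\cap K'$. By (F2), this enlarges $s$, so the existential axioms remain true. It also makes $\mathcal R$, $\mathcal U$ and $\mathcal U'$ true. The other old axioms do not mention $s$.

It remains to check the congruence condition for $s$ when $s\in\Sigma$. This role is not counted. Let $(x,y)\in K\cap K'$ and $x'\sim x$. The first axiom in (1), for the colour of $x'$, gives $y'\sim y$ with $(x',y')\in K$. Since $K'$ is defined from names in $\Sigma'$, also $(x',y')\in K'$. The second axiom in (1) gives the condition for $s^-$ in the same way. ∎

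### 3.2 Instances with only simple roles

Now every role inclusion has a single role on its left. Regard $\exists R.F$ as ${\ge}1\,R.F$. We refine the mosaics of [2, 9], which record the types occurring in a class, so that they also record edge counts.

Let $\mathrm{cl}$ consist of the subconcepts of $O$, the name $A_0$ and the concept names in $\Sigma$. A *type* is a subset of $\mathrm{cl}$ that respects the Boolean connectives and the concept inclusions of $O$.

A *link* is a triple $\ell=(t,\rho,t')$. Here $t,t'$ are types, and $\rho$ is a nonempty set of roles over the names of the instance, closed under the role inclusions and their inverses. Its *reverse* is $(t',\{R^-:R\in\rho\},t)$.

A *block* has a nonempty set of *rows* $x$, each with a type $t_x$, a set of *columns* $j$, and entries $m(x,j,\ell)\in\mathbb N\cup\{\infty\}$. We require:

1. If $m(x,j,\ell)>0$, then $\ell$ starts with $t_x$.
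2. For ${\ge}n\,R.F\in\mathrm{cl}$: this concept is in $t_x$ iff the sum of $m(x,j,(t_x,\rho,t'))$ over all $j$, all $\rho\ni R$ and all $t'\ni F$ is at least $n$.
3. All $t_x$ agree on the concept names in $\Sigma$. For $\Diamond F\in\mathrm{cl}$: $\Diamond F\in t_x$ iff $F\in t_y$ for some row $y$.
4. For each column $j$ and $\Sigma$-role $R$, the *degree* $d_j(R)$ is independent of $x$. For counted $R$, the degree is the sum of $m(x,j,\ell)$ over the links containing $R$. For other $R$, it is the minimum of this sum and $1$.

The *port* of column $j$ is the set of links $\ell$ with $m(x,j,\ell)>0$ for some $x$. A set of blocks is *good* if $A_0$ belongs to the type of some row, and the reverse of every port occurring in the set also occurs in it.

**Lemma 3.** *For each block there is a block with the same set of types and the same set of ports whose numbers of rows and columns, and whose finite entries, are bounded by a fixed elementary function of the size of the instance.*

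*Proof.* Let $\mu\ge1$ bound the numbers in $O$, let $\lambda\ge2$ bound the number of links, and let $\eta$ be the number of $\Sigma$-roles.

**Bounding the entries.** Fix a column $j$. One of the $\eta+1$ intervals $(\mu\lambda^i,\mu\lambda^{i+1}]$, for $0\le i\le\eta$, contains no degree $d_j(R)$. Call it $(\theta,\lambda\theta]$. Replace every entry of this column that exceeds $\theta$ by $\infty$.

This preserves the port, and it preserves condition 2 because $\theta\ge\mu$. If a counted degree is at most $\theta$, none of its summands changes. If it exceeds $\lambda\theta$, then every row has a summand exceeding $\theta$, so it becomes $\infty$ in every row. Thus condition 4 is preserved. After treating every column, all finite entries and degrees are at most $\mu\lambda^\eta$.

**Bounding the columns.** The *kind* of a column consists of its port and its degrees. There are elementarily many kinds. Let $J$ be the set of columns. Form $J'\subseteq J$ by keeping $\mu\lambda+1$ columns of each kind, or all of them if there are fewer.

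For each row $x$, choose $W_x\subseteq J$ with $|W_x|\le\mu\lambda$ such that, for every link $\ell$,
$$\min\Big(\mu,\sum_{j\in W_x}m(x,j,\ell)\Big)=\min\Big(\mu,\sum_{j\in J}m(x,j,\ell)\Big).$$
This is possible because $\mu$ columns per link suffice.

The new rows are all pairs $(x,f)$, where $f:J'\to J$ is a kind-preserving injection whose image contains $W_x$. Give $(x,f)$ the type $t_x$ and, in column $j'$, the entries $m(x,f(j'),\ell)$. Every $x$ has such an $f$, so the set of types is unchanged. Conditions 1–4 hold by construction.

Ports are unchanged too. They cannot grow, since $f$ preserves kinds. If $\ell$ was in the port of $j'\in J'$, choose $x$ with $m(x,j',\ell)>0$. There is an admissible $f$ with $f(j')=j'$, so $\ell$ remains in that port.

Finally, identify rows that have the same type and the same entries. This bounds the number of rows. ∎

**Lemma 4.** *The instance is solvable iff there is a good set of blocks.*

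*Proof.* Given a solution, form one block for each class $c$. Its rows are the elements of $c$, and its columns are all the classes. Let $m(x,c',\ell)$ count the $y\in c'$ for which $\ell$ consists of the type of $x$, the set of roles from $x$ to $y$, and the type of $y$. Conditions 1–4 hold. The port of $c'$ in the block of $c$ is the reverse of the port of $c$ in the block of $c'$, so the set is good.

Conversely, take a good set. By Lemma 3 we may assume that its blocks have finitely many rows and columns. Build a tree labelled by blocks, starting from a block in which $A_0$ occurs. For each column of a node that is not yet paired, create a child having a column with the reverse port, and pair these two columns. The domain will consist of countably infinitely many copies of each row at each node.

Consider a tree edge, with its two paired columns. On each side, give every copy of row $x$ exactly $m(x,j,\ell)$ half-edges labelled $\ell$, where $j$ is that side's column. Enumerate these countably many half-edges. Match each still unmatched one with a half-edge on the other side that has the reverse label and belongs to an element not yet used for this tree edge.

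Such an element exists because the ports are reverses, each row has infinitely many copies, and only finitely many elements have been used so far. In the limit all half-edges are matched, and no two elements are joined twice.

Interpret roles by the labels of the matched half-edges and concept names by the types. Let two elements be equivalent if they belong to the same node. Conditions 3 and 4 make this a congruence. By induction, using conditions 1–3, each element satisfies exactly those members of $\mathrm{cl}$ that are in its type. So we have a solution. ∎

By Lemmas 3 and 4, exhaustive search over sets of bounded blocks decides instances with only simple roles in elementary time. With Lemma 2, an instance with $m$ non-simple role names is decided in $(m+O(1))$-fold exponential time. This proves the upper bound in Theorem A.

When the answer is positive, an interpolant is found by enumerating $\Sigma$-concepts and testing the two subsumptions, which are decidable [5].

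## 4. Tower-hardness for SHI

Let $N_0=2$ and $N_{k+1}=2^{N_k}$. We reduce from the following problem. The input is $n\ge1$ in unary, an alphabet $\Gamma$ with distinct letters *start*, *blank* and *halt*, and a function $\delta:\Gamma^2\to\Gamma$. The configuration $\kappa_0:\mathbb Z_{N_n}\to\Gamma$ has *start* at $0$ and *blank* elsewhere, and
$$\kappa_{m+1}(i)=\delta(\kappa_m(i-1),\kappa_m(i)).$$
The question is whether the run *halts*, that is, whether *halt* ever appears.

This problem is Tower-hard. A deterministic Turing machine with its input hardwired is a cellular automaton with a rule $\gamma(a,b,c)$ on three adjacent cells. Two steps of $\delta$ simulate one step of $\gamma$, up to a shift, if we put $\delta(a,b)=(a,b)$ and $\delta((a,b),(b,c))=\gamma(a,b,c)$. Let *halt* signal acceptance, and choose $n$ so that $N_n$ exceeds the running time.

**Proposition 5.** *From such an input one can construct in polynomial time an SHI-ontology $O$, a signature $\Sigma$ and a concept name $\mathsf{Real}$ with the following properties.*

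1. *If the run halts, $\mathsf{Real}$ has an ALCI-definition over $\Sigma$ under $O$.*
2. *Otherwise it has no ALCIQ-definition over $\Sigma$, even if all $\Sigma$-roles are counted.*

We use nested counters in the style of Stockmeyer [15], storing each number in a congruence class. A class of level $k<n$ holds $N_k$ cells, each carrying one bit. The address of a cell of level $k+1$ is stored in a class of level $k$. Transitive roles outside $\Sigma$ turn edges between cells into $\Sigma$-edges between their address classes. The congruence then forces a comparison of all bits of the two addresses.

### 4.1 The ontology

The signature $\Sigma$ consists of the concept names $\mathsf{Zero}$ and $L_k$ and the role names $g,s_k,t_k,e_k^0,e_k^1$, for $0\le k\le n$. All other symbols are outside $\Sigma$. The superscript $b$ ranges over $\{0,1\}$.

The role axioms are as follows. A list on the left of $\sqsubseteq$ abbreviates one inclusion per member.

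- **(R1)** For $k\le n$: $h_k$ is symmetric and transitive, and $h_k\sqsubseteq e_k^b$.
- **(R2)** For $k<n$: $u_k$ is transitive, and $\ s_{k+1},\,t_{k+1},\,p_{k+1}^b,\,(p_{k+1}^b)^-\sqsubseteq u_k\sqsubseteq s_k$.
- **(R3)** For $k<n$: $q_k^b$ is transitive, and $\ (p_{k+1}^b)^-,\,e_{k+1}^b,\,p_{k+1}^{1-b}\sqsubseteq q_k^b\sqsubseteq t_k$.
- **(R4)** $t_n\sqsubseteq g$, and $p_k^b\sqsubseteq g$ for $1\le k\le n$.

These axioms are regular. A *$k$-cell* is an element of $C_k:=\mathsf{Real}\sqcap L_k$. Its *parity* is the truth value of a concept name $\mathsf{Odd}$. For $k$-cells $x,y$, write $x\leadsto y$ if $(x,y)\in e_k^b$, where $b$ is the parity of $x$.

Each of the following conditions concerns one element or one edge, and is expressed by polynomially many concept inclusions.

**(T1)** $\mathsf{Real}\sqsubseteq\exists g.(C_n\sqcap\mathsf{First}\sqcap\mathsf{Zero})$, $\ \neg\mathsf{Real}\sqsubseteq\forall g.\neg\mathsf{Real}$, and $\neg\mathsf{Real}\sqcap L_k\sqsubseteq\exists h_k.\top$.

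**(T2)** If an $s_k$-, $t_k$- or $e_k^b$-edge joins two elements of $L_k$, then both or neither are in $\mathsf{Real}$. If both are, their parities are equal for $s_k$ and $t_k$, and opposite for $e_k^b$.

**(T3)** A $0$-cell is in $\mathsf{First}$ iff its parity is $0$. For $k\ge1$, a $k$-cell $x$ of parity $b$ has a $p_k^b$-successor in $C_{k-1}\sqcap\mathsf{First}$ that is in $\mathsf{Zero}$ iff $x\in\mathsf{First}$.

**(T4)** For $k<n$ and $k$-cells $x,y$:

- If $x\in\mathsf{Zero}$, then $x\notin\mathsf{Bit}$. If $x\in\mathsf{First}$, then $x\in\mathsf{Low}$.
- If $x\leadsto y$ and $x\notin\mathsf{First}$, then $x\in\mathsf{Low}$ iff $y\in\mathsf{Low}\sqcap\neg\mathsf{Bit}$.
- If $x\leadsto y$ and $x\in\mathsf{First}$, then $x\in\mathsf{Zero}$ iff $y\in\mathsf{Low}\sqcap\neg\mathsf{Bit}$.
- If $(x,y)\in s_k$, then $\mathsf{Bit}(y)=\mathsf{Bit}(x)$.
- If $(x,y)\in t_k$, then $\mathsf{Bit}(y)=\mathsf{Bit}(x)\oplus\mathsf{Low}(x)$.

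**(T5)** Each $n$-cell $x$ has a $t_n$-successor in $C_n$. It carries exactly one letter $\mathrm{cur}(x)\ne\textit{halt}$ and exactly one letter $\mathrm{nxt}(x)$, represented by concept names. For $n$-cells $x,y$:

- If $x\in\mathsf{Zero}$, then $\mathrm{cur}(x)$ is *start* when $x\in\mathsf{First}$, and *blank* otherwise.
- If $x\leadsto y$, then $\mathrm{nxt}(x)=\delta(\mathrm{cur}(y),\mathrm{cur}(x))$.
- If $(x,y)\in t_n$, then $\mathrm{cur}(y)=\mathrm{nxt}(x)$.

### 4.2 If there is no definition, the run does not halt

Apply (∗) with no counted roles. We obtain a model with a congruence and a class meeting both $\mathsf{Real}$ and $\neg\mathsf{Real}$. Write $[x]$ for the class of $x$.

Call a class, and each of its elements, *live* if the class meets $\neg\mathsf{Real}$. By (T1) and the congruence condition, liveness passes along $g$. Hence it passes along $t_n$ and every $p_k^b$. In particular, there is a live $n$-cell in $\mathsf{First}\sqcap\mathsf{Zero}$.

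By (T1) and (R1), an element of $L_k\sqcap\neg\mathsf{Real}$ has an $h_k$-loop, and hence an $e_k^b$-loop for both $b$. The congruence condition and (T2) therefore give:

> **(L)** For each live $k$-cell $x$, there is a $k$-cell $y\sim x$ with $x\leadsto y$.

For each level $k\ge1$ and each live $k$-cell $x$, fix a witness $x^*$ for (T3). It is live. Define by induction:

- A live $0$-cell *has address* $i\in\mathbb Z_2$ if its parity is $i$.
- For $k<n$, a live class in $L_k$ *spells* $v\in\mathbb Z_{N_{k+1}}$ if each of its $k$-cells that has an address $i$ carries, as its $\mathsf{Bit}$, bit $i$ of $v$. Bit $0$ is the least significant.
- A live $(k+1)$-cell $x$ *has address* $v$ if $[x^*]$ spells $v$.

We do not assume that addresses exist or are unique.

**Claim.** *For all $k\le n$ and live $k$-cells $x,y$:*

- *(a) If $x\in\mathsf{First}$, then $x$ has address $0$.*
- *(b) If $x$ has address $i$, then $x\in\mathsf{First}$ iff $i=0$.*
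- *(c) If $(x,y)\in s_k\cup t_k$, then $x$ and $y$ have the same addresses.*
- *(d) If $x\leadsto y$ and $x$ has address $i$, then $y$ has address $i-1$ modulo $N_k$.*

*Proof.* For $k=0$, use (T2) and (T3). Assume the claim for some $k<n$. We first observe:

> **(†)** In a class spelling $v$, a $k$-cell with address $i$ is in $\mathsf{Low}$ iff bits $0,\dots,i-1$ of $v$ are all zero.

For $i=0$, this follows from (b) and (T4). For $i>0$, the cell is not in $\mathsf{First}$. By (L) and (d), it has a $\leadsto$-successor with address $i-1$ in its class. Apply (T4) and induction on $i$.

Now let $x,y$ be live $(k+1)$-cells.

(a) If $x\in\mathsf{First}$, then $x^*\in\mathsf{Zero}$. Since $\mathsf{Zero}\in\Sigma$, all of $[x^*]$ is in $\mathsf{Zero}$. So this class spells $0$.

(b) Suppose $[x^*]$ spells $v$. The cell $x^*$ is in $\mathsf{First}$, so it has address $0$. It has a $\leadsto$-successor with address $N_k-1$ in its class. By (†) and (T4), $x^*\in\mathsf{Zero}$ iff $v=0$. Now use (T3).

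(c) By (R2), $(x^*,y^*)\in s_k$. Suppose $[x^*]$ spells $v$, and let $z'\in[y^*]$ be a $k$-cell with address $i$. By the congruence condition, $z'$ has an $s_k$-predecessor $z\in[x^*]$. This is a $k$-cell by (T2), and it has address $i$ by (c) at level $k$. By (T4), $z$ and $z'$ carry the same bit. So $[y^*]$ spells $v$. The converse is symmetric.

(d) The parities of $x$ and $y$ are opposite, so (R3) gives $(x^*,y^*)\in t_k$. Suppose $[x^*]$ spells $v$. As in (c), a $k$-cell $z'\in[y^*]$ with address $i$ has a $t_k$-predecessor $z\in[x^*]$ that is a $k$-cell with address $i$. By (†), $\mathsf{Bit}(z)\oplus\mathsf{Low}(z)$ is bit $i$ of $v-1$. So $[y^*]$ spells $v-1$. ∎

Say that a live class *shows* a configuration $\kappa$ if it contains an $n$-cell with address $0$, and each of its $n$-cells with an address $i$ has current letter $\kappa(i)$. By (a), (b) and (T5), the class of a live $n$-cell in $\mathsf{First}\sqcap\mathsf{Zero}$ shows $\kappa_0$.

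Suppose a class $c$ shows $\kappa_m$. By (L) and (d), every address occurs in $c$, so $\kappa_m$ does not contain *halt*. By (L), (d) and (T5), each $n$-cell of $c$ with address $i$ has next letter $\kappa_{m+1}(i)$.

Take a $t_n$-successor $y\in C_n$ of a cell in $c$ with address $0$. Then $y$ is live and has address $0$. Every $n$-cell in $[y]$ with address $i$ has a $t_n$-predecessor in $c$, which is an $n$-cell with address $i$. So $[y]$ shows $\kappa_{m+1}$. By induction, the run does not halt.

### 4.3 If the run does not halt, there is no definition

We build a model with a congruence. The *values of level $k$* are the elements of $\mathbb Z_{N_{k+1}}$ if $k<n$, and the configurations of the run if $k=n$. Let $\mathrm{next}(v)$ be $v-1$ in the first case and the successor configuration in the second.

For each value $v$ of level $k$, create one class. It consists of cells $(k,v,i)$ for $i\in\mathbb Z_{N_k}$, a *source* and a *sink*.

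**Concept names.** The set $L_k$ consists of the classes of level $k$. The set $\mathsf{Zero}$ consists of the classes with value $0$ or $\kappa_0$. The set $\mathsf{Real}$ consists of the cells.

The cell $(k,v,i)$ has the parity of $i$ and is in $\mathsf{First}$ iff $i=0$. For $k<n$, it carries bit $i$ of $v$, and it is in $\mathsf{Low}$ iff all lower bits are zero. For $k=n$, its letters are $v(i)$ and $\mathrm{next}(v)(i)$.

**The roles $g,h,e,p,q$.**

- $g=\mathsf{Real}^2\cup(\neg\mathsf{Real})^2$.
- $h_k$ is the identity on the sources and sinks of level $k$.
- $e_k^b$ is $h_k$ together with the edges in both directions between $(k,v,i)$ and $(k,v,i-1)$, for $i$ of parity $b$. Since $N_k$ is even, it permutes each class of level $k$.
- $p_k^b$ sends $(k,v,i)$ to $(k-1,i,0)$, for $i$ of parity $b$.
- $q_k^b$ is the transitive closure of $(p_{k+1}^b)^-\cup e_{k+1}^b\cup p_{k+1}^{1-b}$.

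**The roles $s,t,u$.** Order $\mathbb Z_{N_k}\cup\{\bot,\top\}$ with $\bot$ least, $\top$ greatest, and distinct numbers incomparable. On the elements of level at least $k$, define a map $\phi_k$. It sends sources to $\bot$, sinks to $\top$, the cell $(k,v,i)$ to $i$, and every cell of higher level to $0$.

The relations $s_k$ and $t_k$ involve only elements of level at least $k$:

- If at least one of $x,y$ has level above $k$, then $(x,y)$ is in each of them iff $\phi_k(x)\le\phi_k(y)$.
- If both have level $k$, with values $v,v'$, we require $\phi_k(x)=\phi_k(y)$. In addition, we require $v'=v$ for $s_k$, and $v'=\mathrm{next}(v)$ for $t_k$.

To define $u_k$, extend $\phi_{k+1}$ to a map $\psi_k$ by setting $\psi_k(k,v,0)=v$. Let $u_k$ consist of the pairs in the domain of $\psi_k$ with $\psi_k(x)\le\psi_k(y)$.

**Verification.** Conditions (T1)–(T5), (R1) and (R4) follow directly from the definitions.

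For (R2), $u_k$ is transitive and contains the listed subroles. On its domain, $\phi_k$ is obtained from $\psi_k$ by sending all numbers to $0$, which is a monotone operation. Moreover, two elements of level $k$ are $u_k$-related only if they are equal. Hence $u_k\subseteq s_k$.

For (R3), $q_k^b$ consists of loops at sources and sinks of level $k+1$, and of pairs of cells on which $\phi_k$ is $0$. A generating path that starts at level $k$ starts at some $(k,i,0)$ with $i$ of parity $b$. It enters a cell $(k+1,v,i)$ and alternates between this cell and $(k+1,v,i-1)$. It can return to level $k$ only at $(k,i-1,0)$, and it cannot continue from there. Hence $q_k^b\subseteq t_k$.

Our partition is a congruence with no counted roles. This is clear for the concept names, $g$ and $e_k^b$. Between two classes of level $k$, each of $s_k,t_k$ is empty or a bijection. For any other ordered pair of classes of level at least $k$, every element of the first is related to the sink of the second, and the source of the first is related to every element of the second.

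Finally, replace each element by countably infinitely many copies, joining all copies of related elements. This preserves $O$ and makes all successor counts $0$ or $\infty$. The partition is now a congruence even with all $\Sigma$-roles counted. Each class meets both $\mathsf{Real}$ and $\neg\mathsf{Real}$, so there is no definition. This proves Proposition 5. ∎

### 4.4 Completing Theorem A

Proposition 5 gives Tower-hardness of definition existence, and hence of interpolant existence, in all four logics.

For Craig interpolants, let $O'$ and $\mathsf{Real}'$ be obtained by renaming every symbol outside $\Sigma$ to a fresh one. The shared signature of the two sides is $\Sigma$. A definition of $\mathsf{Real}$ under $O$ is an interpolant for $\mathsf{Real}\sqsubseteq\mathsf{Real}'$ under $O\cup O'$. The converse holds because every model of $O$ expands to a model of $O\cup O'$ by interpreting primed symbols like their originals.

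Suppose the minimum size of definitions or Craig interpolants were elementarily bounded. We could then decide these instances in elementary time by trying all candidates, since SHIQ-subsumption is in ExpTime [16]. This contradicts Tower-hardness. ∎

## 5. Undecidability with nominals

Fix a deterministic two-counter machine with initial state $q_0$. Each transition leads from a state to a state and increments a counter, decrements a positive counter, or checks that a counter is zero. The machine *halts* if it has no infinite run from $(q_0,0,0)$. Halting is RE-complete [12].

**Proposition 6.** *One can construct ALCOIF-ontologies $O_1,O_2$ and concepts $C,E$, with $\Sigma=\mathrm{sig}(O_1,C)\cap\mathrm{sig}(O_2,E)$, that have the following properties.*

1. *If the machine halts, some ALCI-concept $I$ over $\Sigma$ satisfies $O_1\models C\sqsubseteq I$ and $O_2\models I\sqsubseteq\neg E$.*
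2. *Otherwise there are models $\mathcal I,\mathcal J$ of $O_1\cup O_2$ and elements of $C^{\mathcal I}$ and $E^{\mathcal J}$ that satisfy the same C²-formulas over $\Sigma$.*

As in [9], counter values are represented by numbers of equivalent elements. The new difficulty is that a counting interpolant must not see these numbers. We therefore store the counters as finite, privately marked subsets of infinite classes.

### 5.1 The ontologies

The shared signature consists of the role names $r,s_1,s_2,f$, a concept name $\mathsf{Start}$, and a concept name $\tau$ for each transition. We write $s$ for the composition $s_1s_2$. Thus $\forall s.F$ abbreviates $\forall s_1.\forall s_2.F$, and similarly for $\exists s$ and $\forall s^-$.

Both ontologies state that $r,s_1,s_2$ and their inverses are functional. Let $\mathrm{Out}(q)$ be the disjunction of the transitions leaving $q$. The remaining axioms of $O_1$ are:

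- **(A1)** $M\sqcap\mathsf{Start}\sqsubseteq\{a\}\sqcap\forall r^-.\bot\sqcap\forall s^-.\bot\sqcap\mathrm{Out}(q_0)$.
- **(A2)** $M\sqsubseteq\exists r.M\sqcap\exists s.M\sqcap\exists f.\{o\}\sqcap(\mathsf{Start}\sqcup\exists r^-.M)$.
- **(A3)** $M\sqcap\tau\sqsubseteq\forall r.\mathrm{Out}(q)$, for each transition $\tau$ entering $q$.

The remaining axioms of $O_2$ are:

- **(B1)** $\mathsf{Start}\sqcap(X\sqcup T)\sqsubseteq\{b\}$ and $\mathsf{Start}\sqsubseteq\neg U\sqcap\neg K_1\sqcap\neg K_2$.
- **(B2)** $X\sqsubseteq\forall r^-.X$ and $T\sqsubseteq\forall s.T\sqcap\forall s^-.T$.
- **(B3)** $U\sqsubseteq\forall r.U\sqcap\forall s^-.(U\sqcup X)$.
- **(B4)** $\tau\sqsubseteq\neg K_c$, if $\tau$ checks that counter $c$ is zero.
- **(B5)** Inclusions stating, for each $r$-edge $(x,y)$ with $x\in\tau$ and each $c\in\{1,2\}$:
  - if $y\in T$ and $\tau$ increments $c$, then $x\notin K_c$ and $y\in K_c$;
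  - if $y\in T$ and $\tau$ decrements $c$, then $x\in K_c$ and $y\notin K_c$;
  - in all other cases, $x\in K_c$ iff $y\in K_c$.

Finally, put
$$C=M\sqcap\mathsf{Start},\qquad
E=\mathsf{Start}\sqcap T\sqcap\forall f.\forall f^-.\big(\mathsf{Start}\sqcup(U\sqcap\forall r^-.\neg U)\big).$$

The token $T$ marks the one element at which a counter may change in a given step. The names $U$ and $X$ force $r$ and $s$ to advance together.

### 5.2 If there is no ALCI-interpolant, the run is infinite

Apply Lemma 1 with no counted roles. It gives models $\mathcal I\models O_1$ and $\mathcal J\models O_2$ with equivalent elements of $C^{\mathcal I}$ and $E^{\mathcal J}$. By (A1) and (B1), these elements are $a$ and $b$.

On $M^{\mathcal I}$, both $r$ and $s$ are injective functions into $M^{\mathcal I}$, and $a$ is in neither image. Put $a_i=r^i(a)$. For $x\in M^{\mathcal I}$, define
$$Z(x)=\{y\in\Delta^{\mathcal J}:y\sim x\},\qquad \nu(x)=|Z(x)\cap U^{\mathcal J}|.$$
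By the congruence condition and functionality in both directions, $r^{\mathcal J}$ is a bijection from $Z(x)$ onto $Z(r(x))$. Likewise, $s^{\mathcal J}$ is a bijection from $Z(x)$ onto $Z(s(x))$.

**Step 1: if $\nu(x)\le i<\infty$, then $x\in\{a_0,\dots,a_i\}$.**

Let $x\in M^{\mathcal I}$ be different from $a$. Then $x\notin\mathsf{Start}$, so $x=r(x')$ for some $x'\in M^{\mathcal I}$.

There is an $ff^-$-path from $a$ through $o$ to $x$. Hence there is an $ff^-$-path from $b$ to some $y\in Z(x)$. Since $b\in E$, we have $y\in U$, and the $r$-predecessor of $y$ is not in $U$. As $r$ preserves $U$, it follows that $\nu(x)\ge\nu(x')+1$. Induction on $i$ proves the statement.

**Step 2: $\nu(a_i)\le i$ and $s(a_i)=a_{i+1}$ for all $i$.**

By (B1), $\nu(a_0)=0$. Assume that $\nu(a_i)\le i$ and that $s(a_j)=a_{j+1}$ for all $j<i$.

The set $Z(a_i)$ contains at most one element of $X$. Indeed, by (B2), following $r$ backwards maps such elements injectively into $Z(a_0)\cap X\subseteq\{b\}$. By (B3), therefore, $\nu(s(a_i))\le i+1$.

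Step 1 gives $s(a_i)\in\{a_0,\dots,a_{i+1}\}$. Now $a_0$ has no $s$-predecessor, and $a_1,\dots,a_i$ already have $s$-predecessors different from $a_i$. So $s(a_i)=a_{i+1}$ and $\nu(a_{i+1})\le i+1$.

**Step 3: reading off the run.**

The set $Z(a_0)$ contains exactly one element of $T$, namely $b$. By Step 2 and (B2), every $Z(a_i)$ contains exactly one.

By (A1) and (A3), choose transitions $\tau_i$ true at $a_i$ that form a path from $q_0$. All of $Z(a_i)$ satisfies $\tau_i$. Consider the numbers $|Z(a_i)\cap K_c|$. They are $0$ for $i=0$.

Exactly one edge of the bijection $r:Z(a_i)\to Z(a_{i+1})$ ends in $T$. So, by (B4) and (B5), $\tau_i$ is enabled at these counter values and changes them correctly. The machine therefore has an infinite run. This proves part 1.

### 5.3 An infinite run gives C²-equivalent models

Let $\tau_0,\tau_1,\dots$ be an infinite run. Define a $\Sigma$-structure $\mathcal Q$ with distinct elements $o$ and $a_i,m_i$ for $i\in\mathbb N$, and edges
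$$r(a_i,a_{i+1}),\qquad s_1(a_i,m_i),\qquad s_2(m_i,a_{i+1}),\qquad f(a_i,o).$$
Label $a_0$ by $\mathsf{Start}$ and $a_i$ by $\tau_i$. There are no loops, and any two elements are joined by at most one edge.

A *cover* of $\mathcal Q$ replaces each element $z$ by a fibre $\{z\}\times\mathbb N$ with the same labels, and each edge by a perfect matching between the corresponding fibres. Every cover satisfies the functionality axioms.

Across all covers, the truth of a C²-formula over $\Sigma$ at a pair $(x,y)$ depends only on the fibres of $x$ and $y$ and on whether they are equal, adjacent or neither. This follows by induction on formulas. For a counting quantifier, note that the number of $y$ in a given fibre that stand in a given one of these three relations to $x$ depends only on the fibre of $x$. In particular, any two points over $a_0$, in any two covers, satisfy the same C²-formulas.

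Let $\mathcal I$ be the cover in which all matchings preserve the second coordinate. Interpret $M$ as $\{(a_i,0):i\in\mathbb N\}$, and the nominals $a,o$ as $(a_0,0),(o,0)$. Then $\mathcal I\models O_1$ and $(a_0,0)\in C$.

To construct $\mathcal J$, choose token positions $j_i\le i$ and sets $K_{c,i}\subseteq\{1,\dots,i\}$ whose sizes are the counter values at time $i$. Start with $j_0=0$ and empty sets.

- If $\tau_i$ decrements $c$, choose $j_{i+1}\in K_{c,i}$ and remove it from that set.
- Otherwise put $j_{i+1}=i+1$. If $\tau_i$ increments $c$, add this number to the set for $c$.

Make no other changes to the sets. Choose a permutation $\pi_i$ of $\mathbb N$ that maps $\{0,\dots,i\}$ onto $\{1,\dots,i+1\}$ and sends $j_i$ to $j_{i+1}$.

In the cover $\mathcal J$, the roles $r$ and $s_1$ preserve the second coordinate. The role $s_2$ sends $(m_i,j)$ to $(a_{i+1},\pi_i(j))$. For $f$, choose matchings that send $(a_i,i)$ to $(o,0)$. Put $b=(a_0,0)$ and
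$$X=\{(a_i,0)\},\quad U=\{(a_i,j):1\le j\le i\},\quad T=\{(a_i,j_i)\},\quad K_c=\{(a_i,j):j\in K_{c,i}\},$$
where $i$ ranges over $\mathbb N$.

Axioms (B1)–(B5) hold by construction. The $ff^-$-successors of $b$ are the elements $(a_i,i)$. For $i\ge1$, these are in $U$ and their $r$-predecessors are not. So $b\in E$.

Each of the two models also satisfies the other ontology if that ontology's private concept names are interpreted as empty and its nominals arbitrarily. This proves Proposition 6. ∎

### 5.4 Completing Theorem B

All the problems in Theorem B are recursively enumerable, because first-order consequence is. Proposition 6 gives RE-hardness of Craig interpolant existence for every logic between ALCOIF and SROIQ.

**C².** Let $\varphi(x)$ express $O_1$ and $C(x)$, and let $\psi(x)$ express $O_2$ and $E(x)$. In each formula, represent its nominals by private unary predicates asserted to have exactly one element. By Proposition 6, $\varphi(x)$ and $\neg\psi(x)$ have a Craig interpolant in C² iff the machine halts.

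**Empty ontologies.** We use the spy-point construction [1]. Write $O_i$ as a single inclusion $\top\sqsubseteq G_i$, and take a fresh nominal $c_i$ and a fresh role $w_i$. Let $S_i$ be the conjunction of:

- $\{c_i\}$ and $\forall w_i.G_i$;
- $\exists w_i.\{d\}$, for $d=c_i$ and for each nominal $d$ of $O_i$;
- $\forall w_i.\forall R.\exists w_i^-.\{c_i\}$, for each $\Sigma$-role $R$.

The $w_i$-successors of a point satisfying $S_i$ include that point, are closed under $\Sigma$-roles, and form a model of $O_i$. Conversely, any point of a model of $O_i$ can be made to satisfy $S_i$ by interpreting $c_i$ and $w_i$. Both parts of Proposition 6 therefore carry over to $C\sqcap S_1$ and $E\sqcap S_2$ with empty ontologies.

**Definitions.** Take a fresh role $g$, and extend $O_1\cup O_2$ to an SHOIF-ontology $O_3$ by
$$gg\sqsubseteq g,\qquad C\sqsubseteq\forall g.C,\qquad \mathsf{Start}\sqcap\neg C\sqsubseteq\exists g.E.$$
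If the machine halts and $I$ is as in Proposition 6, then $\mathsf{Start}\sqcap\forall g.I$ defines $C$ over $\Sigma\cup\{g\}$ under $O_3$.

Otherwise, regard $\mathcal Q$ itself as a model of $O_1\cup O_2$, with $M=\{a_i:i\in\mathbb N\}$ and the private concept names of $O_2$ empty. In both $\mathcal Q$ and $\mathcal J$, put $g=\mathsf{Start}\times\mathsf{Start}$. Both are then models of $O_3$.

For each $\Sigma$-role, the projection $\mathcal J\to\mathcal Q$ maps the successors of a point bijectively onto those of its image, and neither model has loops. For $g$, $g^-$ and the universal role, it maps them surjectively. These last roles cannot occur in number restrictions or Self. So the projection preserves all SROIQ-concepts over $\Sigma\cup\{g\}$. It sends $b\notin C^{\mathcal J}$ to $a_0\in C^{\mathcal Q}$, so $C$ has no definition. ∎

## 6. Remaining questions

Our procedure decides existence in Tower time, but it then finds the interpolant by search. We have not proved a matching upper bound on interpolant size. The lower bound uses inverse roles, so it does not determine the complexity for SH. The C² result uses one free variable, as the problem posed in [17] allows, and does not settle the restriction to sentences.
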